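\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\Pl}{\mathsf P_\ell(\mathbb T)}
\newcommand{\PP}{\mathcal P}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The matrix Szeg\H{o} formula beyond the Szeg\H{o} class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix Szeg\H{o} formula of Derevyagin, Holtz, Khrushchev and Tyaglov is known for
measures of Szeg\H{o} class. We prove it whenever the density is invertible almost
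everywhere, and show that it fails in general. For $2\times2$ measures we find all
densities for which it holds regardless of the singular part; in any dimension we do so
under a cyclicity assumption. For an arbitrary $\ell\times\ell$ measure the $n$th entropy
lies at most $\log\ell$ below the predicted limit, and this constant is optimal. The
limiting error is at most $\log(1+\dd)$, where $\dd$ is the mean corank of the density,
and this order is optimal. In the Szeg\H{o} class we obtain $L^1$ convergence with a sharp,
dimension-free rate.
\end{abstract}

\section{Historical background and motivation}

Let $m$ be the normalized Lebesgue measure on the unit circle $\T$, and let $\varphi_n$ be
the orthonormal polynomials of a probability measure $\sigma$ of infinite support. The
theorem of Szeg\H{o} and Verblunsky says that
$\int\log|\varphi_n|^{-2}dm\to\int\log\sigma'\,dm$. No hypothesis on $\sigma$ is needed,
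and the singular part plays no role; see \cite[Chapter 2]{Simon}. When the limit is finite,
Khrushchev \cite{Khr} showed that the integrands converge in $L^1$.

For a matrix measure $d\sigma=W\,dm+d\sigma_s$, the weights $|\varphi_n|^{-2}$ are replaced
by the matrix Bernstein--Szeg\H{o} weights $w_n$. Delsarte, Genin and Kamp \cite{DGK} proved
the determinantal version of the theorem. Derevyagin, Holtz, Khrushchev and Tyaglov
\cite{DHKT} discovered that the trace can be removed:
\begin{equation}\label{SF}
\lim_n\int_\T\log w_n\,dm=\int_\T\log W\,dm .
\end{equation}
They state \eqref{SF} for every matrix probability measure. Their proof assumes that the
matrices $\exp\int\log w_n\,dm$ have uniformly bounded inverses, which is equivalent to the
Szeg\H{o} condition $\int\log\det W\,dm>-\infty$. In that class they also prove $*$-weak
convergence of $\log w_n$. Subsequent work includes the survey \cite{Bingham}, a
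higher-order sum rule \cite{Rouault}, and an operator-valued Szeg\H{o} limit theorem
\cite{MB}. We know of no treatment of \eqref{SF} outside the Szeg\H{o} class.

For scalar measures that case is immediate, since both sides are $-\infty$. For matrix
measures it is not: $\int\log W\,dm$ may be infinite in some directions and finite in
others. The natural boundary turns out to be the condition $\det W>0$ a.e. It is familiar
from the theorems of Rakhmanov \cite{Rakh} and M\'at\'e, Nevai and Totik \cite{MNT}, and
from Van Assche's matrix version \cite{VA} of Rakhmanov's theorem. We borrow from this
literature the device of removing the singular part by continuous test functions. Our
conventions are those of \cite{DPS,DHKT}.

\section{Main results}

A nonnegative $\ell\times\ell$ matrix measure $\sigma$ is \emph{nontrivial} if
$\int f^\dagger d\sigma f>0$ for each nonzero vector polynomial $f$. Let $\Pl$ be the set of
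nontrivial measures with $\sigma(\T)=\one$. We write $\varphi_n=\varphi_n^R$ for the right
orthonormal polynomials and $\alpha_n$ for the Verblunsky parameters. On $\T$,
\[
w_n=[(\varphi_n^{R,*})^\dagger\varphi_n^{R,*}]^{-1}=(\varphi_n\varphi_n^\dagger)^{-1}.
\]
For a unit vector $x\in\mathbb C^\ell$ put
\[
I_n(x)=\int x^\dagger(\log w_n)x\,dm,\qquad I(x)=\int x^\dagger(\log W)x\,dm\in[-\infty,0],
\qquad \dd=\int\dim\ker W\,dm .
\]
Here $x^\dagger(\log W)x=-\infty$ at points where $x\notin\ran W$. We read \eqref{SF} as an
identity of quadratic forms, and say that it \emph{holds at $x$} if $I_n(x)\to I(x)$.

\begin{theorem}\label{A}
Let $\sigma\in\Pl$ and $\|x\|=1$.
\begin{enumerate}
\item[(i)] $I_n(x)\ge I(x)-\log\ell$ for every $n$.
\item[(ii)] $I(x)-\log(1+\dd)\le\liminf_nI_n(x)\le\limsup_nI_n(x)\le I(x)$.
\item[(iii)] If $\det W>0$ a.e., then \eqref{SF} holds at every $x$. If in addition
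$I(x)>-\infty$, then $x^\dagger(\log w_n)x\to x^\dagger(\log W)x$ in $L^1(m)$.
\end{enumerate}
\end{theorem}

The hypothesis in (iii) is generically necessary. Recall that $x$ is \emph{cyclic} for a
matrix $A$ if $x,Ax,\dots,A^{\ell-1}x$ span $\mathbb C^\ell$.

\begin{theorem}\label{B}
Let $\sigma\in\Pl$ and $I(x)>-\infty$.
\begin{enumerate}
\item[(i)] If $x$ is an eigenvector of $W$ a.e., then \eqref{SF} holds at $x$.
\item[(ii)] Let $x$ be cyclic for $W$ on a set of positive measure. If \eqref{SF} holds at
$x$, then $\alpha_n\to\zero$.
\item[(iii)] Let $x$ be as in (ii) and $\int W\,dm\prec\one$. Then \eqref{SF} holds at $x$
for all measures in $\Pl$ with density $W$ if and only if $\det W>0$ a.e.
\end{enumerate}
\end{theorem}

The assumption $\int W\,dm\prec\one$ only leaves room for a singular part. In $\mathbb C^2$
a vector is either cyclic or an eigenvector, so the classification is complete there.

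\begin{corollary}
Let $\ell=2$, $W\succeq\zero$ and $\int W\,dm\prec\one$. Then \eqref{SF} holds at $x$ for all
measures in $\mathsf P_2(\T)$ with density $W$ if and only if $I(x)=-\infty$, or $\det W>0$
a.e., or $x$ is an eigenvector of $W$ a.e.
\end{corollary}

In particular, \eqref{SF} is false in the generality in which it is stated in \cite{DHKT}.
The next theorem measures the failure. Let $\Delta(t)$ be the supremum of
$I(x)-\liminf_nI_n(x)$ over all $\ell$, all $\sigma\in\Pl$ with $\dd\le t$, and all $x$ with
$I(x)>-\infty$.

\begin{theorem}\label{C}
\begin{enumerate}
\item[(i)] For every $\ell\ge2$ and $\eta>0$ there is a Szeg\H{o} measure $\sigma\in\Pl$ with
$I_\ell(e_1)<I(e_1)-\log\ell+\eta$.
\item[(ii)] For every $t>0$,
\[
\max\Bigl\{\log\frac t\pi,\ \frac{\min(t,1/3)}{14}\Bigr\}\le\Delta(t)\le\log(1+t).
\]
The lower bound remains true with $\limsup$ in place of $\liminf$ in the definition of
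$\Delta$.
\end{enumerate}
\end{theorem}

Thus $\Delta(t)\asymp\log(1+t)$ on $(0,\infty)$, and $\Delta(t)=\log t+O(1)$ at infinity.
Finally, we strengthen \eqref{SF} within the Szeg\H{o} class. Let $\|\cdot\|_2$ be the
Hilbert--Schmidt norm.

\begin{theorem}\label{D}
Let $\sigma\in\Pl$ be a Szeg\H{o} measure and
$\mathcal E_n=-\sum_{k\ge n}\log\det(\one-\alpha_k^\dagger\alpha_k)$. Then
\[
\int_\T\|\log w_n-\log W\|_2\,dm\le\sqrt{2\mathcal E_n}+\mathcal E_n .
\]
Neither coefficient on the right can be lowered. For $\ell\geq 2$ the exponent $1/2$ cannot be
raised even for $\|\int(\log w_n-\log W)\,dm\|$.
\end{theorem}

Two things are not settled here: the exact value of $\Delta(t)$, and the classification
for $\ell\ge3$ when $\dd>0$ and $x$ satisfies neither of the hypotheses of
Theorem~\ref{B}(i),(ii).

\section{Matrix preliminaries}

We write $A+t$ for $A+t\one$, $\re A=(A+A^\dagger)/2$, and $\|\cdot\|_1$ for the trace
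norm. For $A\succeq\zero$ and $\|x\|=1$,
\begin{equation}\label{log}
-x^\dagger(\log A)x=\int_0^\infty\Bigl(x^\dagger(A+t)^{-1}x-\frac1{1+t}\Bigr)dt .
\end{equation}
The logarithm is operator monotone. For $A\succ\zero$, Jensen's inequality gives
\begin{equation}\label{jensen}
-\log(x^\dagger A^{-1}x)\le x^\dagger(\log A)x\le\log(x^\dagger Ax).
\end{equation}

\begin{lemma}\label{tangent}
Let $W\succeq\zero$, let $P$ be the orthogonal projection onto $\ran W$, and let
$x\in\ran W$ be a unit vector. Put $g_t=W^{1/2}(W+t)^{-1}x$ and
$\Gamma=\int_0^\infty g_tg_t^\dagger\,dt$. Then $\tr\Gamma=1$,
$\zero\preceq\Gamma\preceq P$, and for every $A\succ\zero$
\[
x^\dagger(\log W-\log A)x\le\log\tr(\Gamma X),\qquad X=W^{1/2}A^{-1}W^{1/2}.
\]
\end{lemma}
\begin{proof}
Since $\int_0^\infty W(W+t)^{-2}dt=P$, we have $\tr\Gamma=1$. Also
$\ran\Gamma\subset\ran W$, so $\Gamma\preceq P$. Let $y_t=W^{1/2}g_t$. The Cauchy--Schwarz
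inequality and a direct computation give, respectively,
\[
x^\dagger(A+t)^{-1}x\le y_t^\dagger A^{-1}y_t+t^{-1}\|x-y_t\|^2,\qquad
x^\dagger(W+t)^{-1}x=\|g_t\|^2+t^{-1}\|x-y_t\|^2 .
\]
Subtracting and using \eqref{log}, we get $x^\dagger(\log W-\log A)x\le\tr(\Gamma X)-1$.
Now replace $A$ by $sA$ with $s=\tr(\Gamma X)>0$.
\end{proof}

\begin{lemma}\label{emi}
Let $A,W\succ\zero$, $X=W^{1/2}A^{-1}W^{1/2}$ and $T=\tr(X-\one-\log X)$. Then
$\|\log A-\log W\|_2\le\sqrt{2T}+T$.
\end{lemma}
\begin{proof}
The exponential metric increasing property \cite[Section 6.1]{Bhatia} states that
$\|\log A-\log W\|_2\le\|\log X\|_2$. Let $\chi(u)=e^u-1-u$. For $u\ge0$ we have
$u\le\sqrt{2\chi(u)}$. For $u<0$ we have $|u|=\chi(u)+(1-e^u)$, and $(1-e^u)^2\le2\chi(u)$
by comparing derivatives. So $|u|\le\sqrt{2\chi(u)}+\chi(u)$ for all real $u$. Apply this to
the eigenvalues of $\log X$ and use the triangle inequality.
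\end{proof}

\section{Matrix measures}

For vector functions let $\langle f,g\rangle_\mu=\int g^\dagger d\mu\,f$. Continuous
functions are dense in the corresponding space $L^2(\mu)$.

\begin{lemma}\label{lsc}
Let $A_n\succ\zero$ be continuous matrix functions such that $A_n\,dm\to d\mu$ $*$-weakly,
and let $M$ be the density of $\mu$. Let $y$ be a measurable vector function with
$Q=\int y^\dagger My\,dm<\infty$, and put $Q_n=\int(My)^\dagger A_n^{-1}My\,dm$. Then
$\liminf Q_n\ge Q$. If $Q_n\to Q$, then for each $\eta>0$ there is a continuous $g$ with
\[
\int\|M^{1/2}(y-g)\|^2dm<\eta,\qquad
\limsup_n\int\|A_n^{-1/2}My-A_n^{1/2}g\|^2dm<\eta .
\]
\end{lemma}
\begin{proof}
Set $y=0$ on an $m$-null set carrying the singular part of $\mu$. For continuous $g$,
\[
\int\|A_n^{-1/2}My-A_n^{1/2}g\|^2dm=Q_n-2\re\int g^\dagger My\,dm+\int g^\dagger A_ng\,dm
=Q_n-Q+\|y-g\|_\mu^2+o(1).
\]
Both claims follow on choosing $g$ close to $y$ in $L^2(\mu)$.
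\end{proof}

\section{The Bernstein--Szeg\H{o} approximation}

Let $\PP_n$ be the space of vector polynomials of degree at most $n$, and put
$\psi_n=\varphi_n^{L,*}$. We use the following facts from \cite[Section 3]{DPS}. The columns
of $\varphi_n$ and $\psi_n$ are orthonormal bases in $L^2(\sigma)$ of
$\PP_n\ominus\PP_{n-1}$ and $\PP_n\ominus z\PP_{n-1}$, respectively. The polynomials
$\varphi_n^{R,*}$ and $\psi_n$ are invertible in the closed disc. On $\T$ we have
$\psi_n\psi_n^\dagger=\varphi_n\varphi_n^\dagger$, so $\psi_n^{-1}\varphi_n$ is unitary. The
measures $w_n\,dm$ have mass $\sigma(\T)$ and tend to $\sigma$ $*$-weakly. With
$\rho_n=(\one-\alpha_n^\dagger\alpha_n)^{1/2}$ and
$K_n(z,\zeta)=\sum_{j\le n}\varphi_j(z)\varphi_j(\zeta)^\dagger$,
\begin{gather}
\alpha_n^\dagger=\int\psi_n^\dagger\,d\sigma\,z\varphi_n,\qquad
\psi_{n+1}\rho_n=\psi_n-z\varphi_n\alpha_n,\label{rec}\\
(1-z\bar\zeta)K_n(z,\zeta)=\psi_{n+1}(z)\psi_{n+1}(\zeta)^\dagger-
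\varphi_{n+1}(z)\varphi_{n+1}(\zeta)^\dagger.\label{CD}
\end{gather}
The weight $w_n$ is defined for unnormalized nontrivial measures too, and
$w_n(C^\dagger\sigma C)=C^\dagger w_n(\sigma)C$ for constant invertible $C$. If
$\sigma(\{1\})\succ\zero$, then $\varphi_n(1)\to\zero$ by Bessel's inequality, and hence
$\psi_n(1)\to\zero$.

\begin{lemma}\label{upper}
For $\sigma\in\Pl$ we have $\limsup I_n(x)\le I(x)$. If $I_n(x)\to I(x)>-\infty$, then
$w_n\to W$ in measure on the set $B$ where $x$ is cyclic for $W$.
\end{lemma}
\begin{proof}
Put $r_n(t)=\int x^\dagger(w_n+t)^{-1}x\,dm-(1+t)^{-1}$, and define $r(t)$ in the same way
from $W$. These functions are nonnegative by Jensen's inequality. By \eqref{log},
$-I_n(x)=\int_0^\infty r_n\,dt$ and $-I(x)=\int_0^\infty r\,dt$. Fubini's theorem applies
because the negative part of the integrand in \eqref{log} has integral at most
$\log^+\|A\|$. Lemma~\ref{lsc}, with $A_n=w_n+t$ and $y=(W+t)^{-1}x$, gives
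$\liminf r_n(t)\ge r(t)$. Fatou's lemma proves the first claim.

Suppose $\int r_n\to\int r<\infty$. Since $(r-r_n)^+\to0$ in $L^1$ by dominated convergence,
$r_n\to r$ in $L^1$. Every subsequence thus has a further one along which
$r_n(t_j)\to r(t_j)$ at $\ell$ distinct points $t_j>0$. As $w_n+t_j\succeq t_j\one$ and
$W+t_j\succeq t_j\one$, the second part of Lemma~\ref{lsc} shows that
\[
y_{n,j}:=(w_n+t_j)^{-1}x\to y_j:=(W+t_j)^{-1}x\quad\text{in }L^2(m).
\]
Hence $w_ny_{n,j}=x-t_jy_{n,j}\to Wy_j$. On $B$ the $y_j$ form a basis, since a nontrivial
relation among them would give a nonzero polynomial $p$ of degree less than $\ell$ with
$p(W)x=0$. The second claim follows.
\end{proof}

\begin{lemma}\label{nevai}
If $W\succ\zero$ on a set $B$ of positive measure and $w_n\to W$ in measure on $B$, then
$\alpha_n\to\zero$.
\end{lemma}
\begin{proof}
Put $q=z\psi_n^{-1}\varphi_n\alpha_n$ on $\T$. Then $\rho_n^2=\one-q^\dagger q$ and
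$\psi_{n+1}=\psi_n(\one-q)\rho_n^{-1}$. The identity
$(\one-q^\dagger)^{-1}(\one-q^\dagger q)(\one-q)^{-1}=\one+2\re\bigl(q(\one-q)^{-1}\bigr)$
gives
\begin{equation}\label{G}
w_{n+1}-w_n=2\re G_n,\qquad G_n=z(\varphi_n^\dagger)^{-1}\alpha_n\rho_n^{-1}\psi_{n+1}^{-1}.
\end{equation}
Since $(\varphi_n^\dagger)^{-1}=z^n(\varphi_n^{R,*})^{-1}$ on $\T$, the function $G_n$
extends analytically to the closed disc and vanishes at $0$. Let
$F(z)=\int\frac{\zeta+z}{\zeta-z}\,d\sigma(\zeta)$, and let $F_n$ be the same transform of
$w_n\,dm$. Then $F_{n+1}-F_n=2G_n$, $F_n\to F$ in the disc, and $\re F=W$ a.e.\ on $\T$.

Fix a vector $y$. The functions $h_n=(1+y^\dagger F_ny)^{-1}$ are bounded by $1$, so they
tend to $h=(1+y^\dagger Fy)^{-1}$ weakly in $L^2(m)$. Moreover,
\[
\int_B|h_n|^2dm=\int_B\frac{\re h_n}{1+y^\dagger w_ny}\,dm\longrightarrow
\int_B\frac{\re h}{1+y^\dagger Wy}\,dm=\int_B|h|^2dm .
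\]
Thus $h_n\to h$ in $L^2(B)$. By polarization, $F_n\to F$ in measure on $B$, and so
$G_n\to\zero$ in measure on $B$. By \eqref{G},
$\|\alpha_n\|\le\|w_n^{-1}\|^{1/2}\|w_{n+1}^{-1}\|^{1/2}\|G_n\|$, and the right side tends to
zero in measure on $B$.
\end{proof}

The last lemma of this section will let us normalize examples by adding a point mass. Its
proof uses the classical kernel formula for Christoffel transforms.

\begin{lemma}\label{atom}
Let $\sigma\in\Pl$, $\sigma(\{1\})\succ\zero$, and $d\sigma^\sharp=|z-1|^2d\sigma$. Then
$|z-1|^2w_{n+1}(\sigma)\preceq(1+o(1))\,w_n(\sigma^\sharp)$ uniformly on compact subsets of
$\T\setminus\{1\}$.
\end{lemma}
\begin{proof}
The polynomial $Q_n=\varphi_{n+1}-K_n(\cdot,1)K_n(1,1)^{-1}\varphi_{n+1}(1)$ vanishes at $1$
and is $\sigma$-orthogonal to $(z-1)\PP_{n-1}$. Its Gram matrix is
$S_n=\one+\varphi_{n+1}(1)^\dagger K_n(1,1)^{-1}\varphi_{n+1}(1)$, which tends to $\one$
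because $K_n(1,1)\succeq\one$. Hence
$w_n(\sigma^\sharp)^{-1}=|z-1|^{-2}Q_nS_n^{-1}Q_n^\dagger$. By \eqref{CD},
$\|\varphi_{n+1}(z)^{-1}K_n(z,1)\|\le2\|\varphi_{n+1}(1)\|/|z-1|$. So
$\varphi_{n+1}^{-1}Q_n\to\one$ uniformly away from $1$, and the claim follows.
\end{proof}

\section{The matrix Szeg\H{o} theorem}

Put $X_n=W^{1/2}w_n^{-1}W^{1/2}$. Orthonormality gives
\begin{equation}\label{budget}
\int\tr X_n\,dm=\tr\int\varphi_n^\dagger W\varphi_n\,dm\le\ell .
\end{equation}
If $h\in L^2(m)$ and $h\in\ran W$ a.e., then Lemma~\ref{lsc} with $W^{1/2}y=h$ gives
\begin{equation}\label{floor}
\liminf_n\int h^\dagger X_nh\,dm\ge\int\|h\|^2dm .
\end{equation}
So each direction in the range of $W$ uses up its share of the total in \eqref{budget},
and only $\dd$ is left over.

\begin{proof}[Proof of Theorem \ref{A}]
The upper bound in (ii) is in Lemma~\ref{upper}. For the remaining claims we may assume
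$I(x)>-\infty$, so that $x\in\ran W$ a.e. Take $P$ and $\Gamma$ pointwise from
Lemma~\ref{tangent}; they do not depend on $n$. By that lemma and Jensen's inequality,
\[
I(x)-I_n(x)\le\log\int\tr(\Gamma X_n)\,dm .
\]
Since $\Gamma\preceq\one$, \eqref{budget} gives (i). Next apply \eqref{floor} to the columns
of $(P-\Gamma)^{1/2}$:
\[
\liminf_n\int\tr\bigl((P-\Gamma)X_n\bigr)dm\ge\int\tr(P-\Gamma)\,dm=\ell-\dd-1 .
\]
Since $PX_n=X_n$, subtracting this from \eqref{budget} gives
$\limsup\int\tr(\Gamma X_n)\,dm\le1+\dd$. This proves (ii) and the first claim of (iii).

Let $\dd=0$. We show that $X_n\to\one$ in $L^1$; this is a matrix form of a theorem of
\cite{MNT}, compare \cite{VA}. By \eqref{budget} and \eqref{floor},
$\int e_j^\dagger X_ne_j\,dm\to1$ for each $j$. Take $g$ from Lemma~\ref{lsc} for
$y=W^{-1/2}e_j$. We have
\[
X_ne_j-e_j=W^{1/2}w_n^{-1/2}\bigl(w_n^{-1/2}Wy-w_n^{1/2}g\bigr)+W^{1/2}(g-y),
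\]
so $\limsup\int\|X_ne_j-e_j\|\,dm\le\sqrt{\ell\eta}+\sqrt\eta$, with $\eta$ arbitrary.

Now $u_n=x^\dagger(\log W-\log w_n)x$ satisfies $u_n\le\log\|X_n\|\le\|X_n-\one\|$ by
Lemma~\ref{tangent}. Thus $\int u_n^+dm\to0$. Since also $\int u_n\,dm\to0$, we conclude that
$u_n\to0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The determinantal theorem (\cite{DGK}; see also \cite{DHKT}) states that
\[
\int\log\det w_n\,dm=\sum_{k<n}\log\det(\one-\alpha_k^\dagger\alpha_k),
\]
and that $\int\log\det W\,dm$ is the full series. Hence $\int\tr\log X_n\,dm=-\mathcal E_n$.
With \eqref{budget} this gives $\int\tr(X_n-\one-\log X_n)\,dm\le\mathcal E_n$. The estimate
follows from Lemma~\ref{emi} and the concavity of the square root.

For sharpness take $\ell=1$ and $n=0$. If $W=1\pm\eps$ on two half-circles, the left side is
asymptotic to $\sqrt{2\mathcal E_0}$ as $\eps\to0$. For any Szeg\H{o} weight it is at least
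$\mathcal E_0$, which can be arbitrarily large.

Finally, let $d\sigma=W_\eps\,dm$ with
$W_\eps=\left(\begin{smallmatrix}1&u\\\bar u&1\end{smallmatrix}\right)$ and $u=z/2+\eps z^2$,
$\eps>0$ small; for $\ell>2$ add an identity block. Then $\alpha_0=\frac12e_1e_2^\dagger$,
and $w_1=W_0$ by \eqref{G}. As $|u|^2=\frac14+\eps\re z+\eps^2$, we get
$\mathcal E_1=\int\log\frac{3/4}{1-|u|^2}\,dm=O(\eps^2)$. On the other hand,
$(\log W_\eps)_{12}=u\,g(|u|^2)$ with $g(s)=\sum_{k\ge0}s^k/(2k+1)$. The mean of this entry is
$\eps g'(1/4)/4+O(\eps^2)$, and $g'(1/4)>0$.
\end{proof}

\section{The role of the singular part}

We first prove a converse to the matrix Rakhmanov theorem.

\begin{proposition}\label{converse}
Let $W\succeq\zero$ and $\int W\,dm\prec\one$. Suppose that $\{\det W=0\}$ and
$\{\det W>0\}$ both have positive measure. Then there is $\sigma\in\Pl$ with density $W$ and
$\limsup\|\alpha_n\|>0$.
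\end{proposition}
\begin{proof}
Put $c=\dd/(3\ell^2)$ and $s=c/4$. Let $\sigma\in\Pl$ have density $W$ and
$\sigma(\{1\})\succeq2\eps\one$ for some $\eps>0$. We shall move mass at most $2\eps\one$ from
the point $1$ to a finite set so that $\|\alpha_n\|>c^2/10$ for an arbitrarily large $n$.

Let $\mu=\sigma+\eps(m-\delta_1)\one$, and let $\varphi_n,\psi_n,w_n$ now refer to $\mu$. By
Lemma~\ref{lsc},
\[
\liminf_n\eps\int\tr w_n^{-1}dm\ge\eps\int\tr(W+\eps)^{-1}dm\ge\dd .
\]
Also $\tr w_n^{-1}=\|\varphi_n\|_2\|\psi_n\|_2\le\sum_{j,k}\|\varphi_ne_j\|\|\psi_ne_k\|$. So
some $f=z\varphi_ne_j$ and $g=\psi_ne_k$ satisfy
$\eps\int\|fg^\dagger\|_1dm\ge(\dd-o(1))/\ell^2$. Replacing $f$ by $if$ if necessary, we get
$\eps\int\|\re fg^\dagger\|_1dm\ge(\dd-o(1))/(2\ell^2)$. Define
\[
H=\operatorname{sign}\re(fg^\dagger),\qquad
\tau=\eps Hm-\eps\Bigl(\int H\,dm\Bigr)\delta_1,\qquad \nu_\pm=\mu\pm s\tau .
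\]
Then $-\mu\preceq\tau\preceq\mu$ and $\nu_\pm\in\Pl$. Since $f(1),g(1)\to0$, we have
$|\langle f,g\rangle_\tau|\ge c$ for large $n$.

Let $\nu$ be one of $\nu_\pm$, and let $\Pi$ be the $\nu$-orthogonal projection onto
$z\PP_{n-1}$. As $f\in z\PP_n$ and $g\in\PP_n$, the first formula in \eqref{rec} gives
\[
|\langle f,g\rangle_\nu-\langle\Pi f,\Pi g\rangle_\nu|
\le\|\alpha_n(\nu)\|\,\|f\|_\nu\|g\|_\nu\le(1+s)\|\alpha_n(\nu)\|.
\]
For $h\in z\PP_{n-1}$ we have $\langle f,h\rangle_\mu=0$, so
$|\langle f,h\rangle_\nu|\le s\|h\|_\mu\le s(1-s)^{-1/2}\|h\|_\nu$. Thus
$\|\Pi f\|_\nu\le s(1-s)^{-1/2}$, and likewise for $g$. Comparing the two signs yields
\[
sc\le s|\langle f,g\rangle_\tau|\le(1+s)\max_\pm\|\alpha_n(\nu_\pm)\|+\frac{s^2}{1-s}.
\]
Hence $\|\alpha_n(\nu)\|>c^2/10$ for one of the signs. The norm $\|\alpha_n\|$ is a
continuous function of finitely many moments. So this inequality survives if we replace the
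added part $\eps(\one\pm sH)m$ of $\nu$ by a sufficiently close finitely supported measure of
the same mass. This completes the step.

Start from $Wm+(\one-\int W\,dm)\delta_1$ and repeat the step, with $n$ increasing. Choose the
successive values of $\eps$ so small that the mass at $1$ stays positive definite and the
inequalities already obtained persist in the limit. The measures converge in total variation.
The limit has density $W$, so it is nontrivial, and it has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(ii) Since $x\in\ran W$ a.e., we have $W\succ\zero$ a.e.\ on the set where $x$ is cyclic.
Apply Lemmas~\ref{upper} and~\ref{nevai}.

(iii) Combine Theorem~\ref{A}(iii), Proposition~\ref{converse} and part (ii).

(i) Let $Wx=vx$. Then $\int\log v\,dm=I(x)>-\infty$, so $v=|D|^2$ with $D\in H^2$ outer. Put
$r=x^\dagger\varphi_n$, a row polynomial. For each unit vector $a$,
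$\int|Dra|^2dm\le\|\varphi_na\|_\sigma^2=1$. Hence $\int\|Dr\|^2dm\le\ell$, and the $n$th
Fourier coefficient $c_n$ of $\bar Dr$ satisfies $\|c_n\|\le1$. By \eqref{jensen},
$I(x)-I_n(x)\le\int\log\|Dr\|^2dm$. The functions $\log^+\|Dr\|^2$ are uniformly integrable.
In view of Lemma~\ref{upper}, it therefore suffices to prove that
\begin{equation}\label{goal}
\bar Dr-c_nz^n\to0\quad\text{in measure}.
\end{equation}

Fix $\eta>0$. By scalar Szeg\H{o} theory \cite[Sections 2.4--2.5]{Simon} there is a polynomial
$p$ with
\[
\int|pD-1|^2dm+\int|p|^2\,x^\dagger d\sigma_sx<\eta^2 .
\]
Choose also a trigonometric polynomial $u$ with $|u|\le1$ and $\|\bar D/D-u\|_{L^2}<\eta$.
Let $k$ bound the degrees of $p$ and $u$.

The row measure $\omega=x^\dagger\sigma\varphi_n=vr\,m+x^\dagger\sigma_s\varphi_n$ has no
frequencies in $[0,n-1]$, by orthogonality. By the Cauchy--Schwarz inequality, the measures
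$p\omega-\bar Dr\,m$ and $\bar p\omega-Dr\,m$ have total variation at most $2\sqrt\ell\,\eta$.
Taking their de la Vall\'ee Poussin means, we obtain trigonometric polynomials $b,b'$ of
$L^1$ norm at most $6\sqrt\ell\,\eta$ such that
\[
\bar Dr+b\ \text{ has no frequencies in }[k,n-1],\qquad
Dr+b'\ \text{ has none in }[0,n-1-k].
\]
Let $\Pi_J$ be the Fourier projection onto an interval $J\subset\mathbb Z$. Put
$N=\lfloor n/2\rfloor$, and let $n$ be so large that $k<N\le n-2k$. Since $Dr\in H^2$,
\[
\Pi_{<N}(uDr)=-\Pi_{<N}(u\,\Pi_{\ge0}b')=-\Pi_{<N}(ub')+u\,\Pi_{<0}b'.
\]
As $\bar Dr$ has no frequencies above $n$, it follows that
\[
\bar Dr-c_nz^n=-\Pi_{[N,n-1]}b+\Pi_{<N}\bigl((\bar D/D-u)Dr\bigr)-\Pi_{<N}(ub')+u\,\Pi_{<0}b'.
\]
Each projection here acts on a function of $L^1$ norm at most $6\sqrt\ell\,\eta$. By
Kolmogorov's theorem, the $\Pi_J$ are of weak type $(1,1)$ uniformly in $J$. Hence
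$m\{\|\bar Dr-c_nz^n\|>t\}\le C_\ell\,\eta/t$ for all large $n$, which proves \eqref{goal}.
\end{proof}

\section{Sharpness of the bounds}

In this section $x=e_1$. Both constructions use one elementary observation. Suppose that
positive definite matrices $A_\eps$ have $(1,1)$ entry tending to $a>0$, the other entries
$O(\eps)$, and determinant bounded below by a power of $\eps$. Then
\begin{equation}\label{scale}
x^\dagger(\log A_\eps)x\to\log a\qquad(\eps\to0).
\end{equation}
Indeed, $x$ has spectral weight $O(\eps^2)$ on the small eigenvalues, and their logarithms are
$O(\log(1/\eps))$.

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $p=\ell-1$, and choose distinct $\omega_3,\dots,\omega_\ell\in\T\setminus\{\pm1\}$. Let $N$
be the monic matrix polynomial of degree $p$ with rows
\[
(z^p,1,z,\dots,z^{p-1}),\qquad(1,z^p,0,\dots,0),\qquad
(z^p-\omega_j)e_j^\dagger\quad(3\le j\le\ell).
\]
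The zeros $z_i$ of $\det N=(z^{2p}-1)\prod_j(z^p-\omega_j)$ are simple and lie on $\T$. Fix
$\zeta\in\T$ different from all of them. For $0<\eps<1$ put
\[
N_\eps=\diag(1,\eps,\dots,\eps)N,\qquad Q=(z-\zeta)N_\eps,\qquad
v=|z-(1-\eps)\zeta|^{-2}.
\]
Choose $y_i\ne0$ with $y_i^\dagger N_\eps(z_i)=0$ and $\sum y_iy_i^\dagger\prec\one$. For small
$\lambda>0$ let
\[
\sigma=\lambda v\one\,m+\sum_iy_iy_i^\dagger\,\delta_{z_i}+M\delta_\zeta ,
\]
where $M\succ\zero$ is determined by $\sigma(\T)=\one$. This is a Szeg\H{o} measure with
$I(x)=\log\lambda$.

The poles of $N_\eps^{-1}$ are simple, and the rows of the residue at $z_i$ are multiples of
$y_i^\dagger$. So a vector polynomial has norm zero for the atomic part exactly when it
equals $Qq$ with $q$ a polynomial. As $Q$ has degree $\ell$ and an invertible leading
coefficient, the form of $\sigma$ on $\PP_{\ell-1}$ is positive definite uniformly as
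$\lambda\to0$. The inner products of $Q$ with $\PP_{\ell-1}$ are $O(\lambda)$. Orthogonalizing
$Q$ against $\PP_{\ell-1}$ therefore gives $Q_\lambda=Q+O(\lambda)$, with Gram matrix
$\lambda S+O(\lambda^2)$, where $S=\int vQ^\dagger Q\,dm$. Thus
$\lambda w_\ell^{-1}\succeq Q_\lambda Q_\lambda^\dagger/(\|S\|+O(\lambda))$.

We have $\|\log Q_\lambda Q_\lambda^\dagger\|\le C+2\bigl|\log|\det Q_\lambda|\bigr|$, and
$\log|\det Q_\lambda|$ converges in $L^1$. So we may pass to the limit under the integral.
Using $\int\log|z-\zeta|\,dm=0$, we get
\[
\liminf_{\lambda\to0}\bigl(I(x)-I_\ell(x)\bigr)\ge
-\log\|S\|+\int x^\dagger\log(N_\eps N_\eps^\dagger)x\,dm .
\]
Now let $\eps\to0$. Since $v|z-\zeta|^2\le(1-\eps)^{-1}$ and the first row of $N$ consists of
distinct monomials, $\|S\|\le1+O(\eps)$. By \eqref{scale}, the integrand tends to $\log\ell$
a.e. By \eqref{jensen}, it is bounded below by the integrable function
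$-\log\|N^{-1}x\|^2$. Fatou's lemma completes the proof.
\end{proof}

For the second construction we need the Geronimus measures. Let $0<\kappa<1$,
$a=\cos(\pi\kappa/2)$, $z=e^{i\theta}$ with $0\le\theta<2\pi$, and $s=\sin(\theta/2)$. The scalar
measure with $\alpha_n\equiv-a$ is absolutely continuous and lives on the arc $E=\{s\ge a\}$,
with $m(E)=\kappa$. Its density is $v=R/((1-a)s)$, where $R=\sqrt{s^2-a^2}$
\cite[Example 1.6.12]{Simon}. Put
\[
\varrho=s/R\geq 1,\qquad \gamma=\int_E\log\frac{1+\varrho}2\,dm .
\]

\begin{lemma}\label{arc}
For this measure, $w_n\ge v/(2\varrho)$ on $E$, and $\int_E\log(v/w_n)\,dm\to\gamma$.
\end{lemma}
\begin{proof}
Define $\tau\in(0,\pi)$ inside $E$ by $\cos\tau=\cos(\theta/2)/\sqrt{1-a^2}$. The Szeg\H{o}
recursion has constant coefficients, and its solution is
\[
z^{-n/2}\varphi_n=c_+e^{in\tau}+c_-e^{-in\tau},\qquad c_++c_-=1,\qquad
c_+-c_-=\frac{(1-a)s-ia\cos(\theta/2)}R .
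\]
Hence $v|c_\pm|^2=(\varrho\pm1)/2$, which gives the inequality. With $q=c_-/c_+$,
\[
\log(v/w_n)=\log\frac{1+\varrho}2+2\log|1+qe^{-2in\tau}| .
\]
The last term is dominated by $2\log(1+\varrho)$, which is integrable. On compact subsets of
the interior of $E$ we have $\sup|q|<1$ and $d\tau/d\theta\ne0$. There its integral tends to
zero, by the power series of the logarithm and the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
The upper bound is Theorem~\ref{A}(ii). Let $k\ge1$, $\ell=k+1$ and $0<\kappa<1/k$. Rotate
$E$ to obtain disjoint closed arcs $E_1,\dots,E_k$ that avoid the point $1$. Let $v_j$ and
$\varrho_j$ be the corresponding rotations of $v$ and $\varrho$. For small $\lambda,\eps>0$ put
\[
v_0=\lambda|z-1|^2,\qquad C(f_0,\dots,f_k)=(f_0,f_0+\eps f_1,\dots,f_0+\eps f_k),\qquad
V=C^\dagger\diag(v_0,\dots,v_k)C .
\]
Define $\sigma=\beta|z-1|^{-2}Vm+M\delta_1$, with $\beta>0$ so small that
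$\sigma(\T)=\one$ for some $M\succ\zero$. Then $\sigma\in\Pl$ and $\dd=k(1-\kappa)$. Set
\[
L=\log\beta+\int_{\T\setminus\bigcup E_j}\log v_0\,dm+\sum_{j=1}^k\int_{E_j}\log v_j\,dm .
\]

We first bound $I(x)=\log\beta+\int x^\dagger(\log V)x\,dm$ from below. Off the arcs,
$V=v_0xx^\dagger$. On $E_j$ the matrix $V$ reduces to a $2\times2$ block of determinant
$\eps^2v_0v_j$, so \eqref{scale} gives $x^\dagger(\log V)x\to\log(v_0+v_j)$ as $\eps\to0$.
Everywhere $V\succeq v_0xx^\dagger$, so $x^\dagger(\log V)x\ge\log v_0$. In particular
$I(x)>-\infty$, and by Fatou's lemma
\begin{equation}\label{low}
\liminf_{\eps\to0}\bigl(I(x)-L\bigr)\ge0 .
\end{equation}

Next we bound $I_n(x)\le\int\log(x^\dagger w_nx)\,dm$ from above. Let $J$ be a small open arc
around $1$ that misses every $E_j$. By Jensen's inequality, $J$ contributes at most
$m(J)\log(1/m(J))$. Let $v_{j,n}$ be the Bernstein--Szeg\H{o} weights of $v_jm$. Since
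$Cx=(1,\dots,1)$, Lemma~\ref{atom} gives
\[
x^\dagger w_{n+1}x\le(1+o(1))\,\beta|z-1|^{-2}\sum_{j=0}^kv_{j,n}\quad\text{uniformly off }J .
\]
By Theorem~\ref{D}, $v_{0,n}\to v_0$ in measure. The convergence holds in $L^1$, as the masses
are equal. For $j\ge1$, weak convergence gives $\int_{\T\setminus E_j}v_{j,n}\,dm\to0$. Since
$v_0$ is bounded below off $J$, we may replace the sum by
$v_0+\sum_{j\ge1}v_{j,n}\chi_{E_j}$ in the upper bound for the logarithmic integral, at the
cost of $o(1)$. On $E_j$, Lemma~\ref{arc} gives
$\log(v_0+v_{j,n})\le\log v_{j,n}+\log(1+2\varrho_jv_0/v_j)$. Letting $n\to\infty$ and then
shrinking $J$, we obtain
\[
\limsup_nI_n(x)\le L-k\gamma+\sum_{j=1}^k\int_{E_j}\log(1+2\varrho_jv_0/v_j)\,dm .
\]
The last sum does not depend on $\eps$ and tends to zero with $\lambda$. Together with
\eqref{low}, this shows that for any $\eta>0$, choosing first $\lambda$ and then $\eps$ small,
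\[
I(x)-\limsup_nI_n(x)\ge k\gamma-\eta .
\]

It remains to estimate $\gamma$. We have $\varrho\ge(1-a^2)^{-1/2}\ge2/(\pi\kappa)$, so
$k\gamma\ge k\kappa\log(1/(\pi\kappa))$. Take $k=\lceil t\rceil$ and let $\kappa\uparrow1/k$.
Then $\dd\le t$ eventually, and $\Delta(t)\ge\log(k/\pi)\ge\log(t/\pi)$.

Finally, take $k=1$ and $\dd=1-\kappa=\min(t,1/3)$, so that $a=\sin(\pi\dd/2)\le1/2$. On the set
$\{a<s\le2a\}$ we have $\varrho\ge2/\sqrt3$. This set has measure
$\frac2\pi(\arcsin2a-\arcsin a)\ge\dd$. Hence
$\gamma\ge\dd\log\bigl(\frac12+\frac1{\sqrt3}\bigr)>\dd/14$.
\end{proof}

\end{document}
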